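\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{announced}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}

\title{Set-theoretically Gorenstein ideals and products in local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

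\begin{document}

\begin{abstract}
An ideal is set-theoretically Gorenstein if some Gorenstein ideal has the same radical. We show that in characteristic zero there are Cohen--Macaulay prime ideals of every height $c\ge2$ without this property. They include the ideals of maximal minors of generic matrices that are not Gorenstein. We also prove that a smooth arithmetically Cohen--Macaulay $n$-fold in $\PP^N_{\mathbb C}$ with $N<2n$ supports an arithmetically Gorenstein scheme only if it is itself arithmetically Gorenstein. The obstruction is a cup product on the complement of the variety. In contrast, every local complete intersection of codimension at least three in a smooth quasi-projective variety over an infinite field supports a subcanonical Gorenstein subscheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed subset of a smooth variety carries many scheme structures, and a nonreduced one may be better than the reduced one. The best known problem of this kind asks for a complete intersection structure; see \cite{Lyu} for its history. One may also ask for a Cohen--Macaulay structure, and obstructions to this are given in \cite{SW,Var}. We study the condition that lies between the two. An ideal $I$ in a regular ring $R$ is \emph{set-theoretically Gorenstein} if $\sqrt I=\sqrt J$ for an ideal $J\subseteq R$ such that $R/J$ is Gorenstein.

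\begin{question}\label{q:main}
Is every Cohen--Macaulay ideal of height at least three in a regular local ring set-theoretically Gorenstein?
\end{question}

Two classical constructions point toward a positive answer. By theorems of Foxby \cite{Fox} and Reiten \cite{Rei}, the trivial extension of a Cohen--Macaulay local ring by its canonical module is Gorenstein. So the answer becomes yes if we may adjoin variables to $R$. Without enlarging the ambient space, Ferrand \cite{Fer} doubles a locally complete intersection space curve to obtain a subcanonical curve.

Height two is excluded because Gorenstein ideals of height two are complete intersections, and the $2\times2$ minors of a generic $2\times3$ matrix do not define a set-theoretic complete intersection; see Bruns and Schw\"anzl \cite{BS}. That argument bounds the number of equations from below. It gives no information in higher height, where a Gorenstein ideal can have arbitrarily many generators.

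In Section~5 we show that Question~\ref{q:main} has a negative answer in every height. The statement applies also to structures that are not Cohen--Macaulay.

\begin{announced}{thm:det}
Let $k$ be a field of characteristic zero and let $m,c\ge2$. Let $T$ be an $m\times(m+c-1)$ matrix of variables, $R=k[T]_{(T)}$, and $I=I_m(T)R$. If $\sqrt J=I$, then $\Ext^c_R(R/J,R)$ is not cyclic. In particular, the Cohen--Macaulay prime ideal $I$ of height $c$ is not set-theoretically Gorenstein.
\end{announced}

When $c$ is even, every such structure has type at least $m$ (Proposition~\ref{prop:type}). The same method decides the question for all cones over smooth varieties whose dimension exceeds their codimension.

\begin{announced}{thm:proj}
Let $X\subset\PP^N_{\mathbb C}$ be a smooth arithmetically Cohen--Macaulay variety of dimension $n$, with $N<2n$. The ideal of $X$, localized at the homogeneous maximal ideal, is set-theoretically Gorenstein if and only if $X$ is arithmetically Gorenstein.
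\end{announced}

For these cones, in codimension at least three, the only obstacle is the vertex. This follows from the result of Section~6, which extends Ferrand's construction to every dimension.

\begin{announced}{thm:lci}
Let $P$ be a smooth quasi-projective variety over an infinite field, $L$ an ample line bundle on $P$, and $Z\subset P$ a closed local complete intersection of pure codimension $c\ge3$. For every $t\gg0$ there is a Gorenstein closed subscheme $Y\subset P$ with the same support as $Z$ and with
$\omega_Y\cong(\omega_P\otimes L^{-t})|_Y$.
\end{announced}

The negative results come from linkage. A Gorenstein ideal $J\subsetneq I$ with radical $I$ links the prime $I$ to the ideal $J:I$, which is contained in $I$. We show in Section~3 that this forces all cup products of elements of the canonical module of $R/I$ to vanish. Section~4 produces a nonzero product from a line bundle that does not extend to the first infinitesimal neighborhood of $X$.

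The cohomological input of Section~4 is known in substance. It goes back to Ogus \cite{Ogus} and to Ellingsrud, Gruson, Peskine and Str\o mme \cite{EGPS}, and for maximal minors it is contained in the computations of Raicu, Weyman and Witt \cite{RWW}. We include a direct proof of the statement we need. For Gorenstein ideals of height three, one can also combine \cite{RWW} with Herzog's theorem on the Cohen--Macaulayness of the conormal module \cite{Her}. The cup product replaces that special feature of height three.

Our results have two limitations. Question~\ref{q:main} is not decided for rings of positive characteristic, where our obstruction vanishes. We also obtain nothing new on the classical problem of set-theoretic complete intersections. Section~7 lists the cases that remain.

\subsection*{Notation and conventions}
\begin{itemize}
\item[$(i)$] An ideal $I\subset R$ is called Cohen--Macaulay, or Gorenstein, when $R/I$ has that property.
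\item[$(ii)$] For an ideal $J$ of height $c$ in a regular local ring $R$, we put $\omega_J=\Ext_R^c(R/J,R)$. Its minimal number of generators is $\mu(\omega_J)$. If $J$ is Gorenstein, then $\omega_J$ is cyclic.
\item[$(iii)$] $I_m(T)$ is the ideal of $m\times m$ minors of a matrix $T$.
\end{itemize}

\section{Preliminaries}

In this section and the next, $R$ is a regular local ring, $I$ is a prime ideal of height $c\ge2$, and $U=\Spec R\setminus V(I)$. We refer to \cite{BH} for canonical modules and local duality.

\subsection{Cohomology of the complement}
The cup product makes
\[
H^*(U,\cO_U)=\Ext^*_U(\cO_U,\cO_U)
\]
a graded-commutative $R$-algebra. Let $A$ be a bounded complex of finitely generated $R$-modules, with a map $A\to R$ that is a quasi-isomorphism over $U$. Restriction to $U$ defines $R$-linear maps
\[
\rho_A\colon\Ext^j_R(A,R)\longrightarrow H^j(U,\cO_U),
\]
compatible with morphisms of such complexes over $R$. Every ideal with radical $I$ is an example. For $j\ge1$ we have $\Ext^j_R(I^t,R)=\Ext_R^{j+1}(R/I^t,R)$, and the maps $\rho_{I^t}$ give the usual isomorphism
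\begin{equation}\label{eq:limit}
H^{j+1}_I(R)=\varinjlim_t\Ext^{j+1}_R(R/I^t,R)\xrightarrow{\ \sim\ }H^j(U,\cO_U).
\end{equation}

If $\sqrt J=I$, then $\omega_J=\Ext^{c-1}_R(J,R)$, and we set
\[
W_J=\rho_J(\omega_J)\subseteq H^{c-1}(U,\cO_U).
\]
The inclusion $J\subseteq I$ gives $W_I\subseteq W_J$. Since $I$ annihilates $\omega_I$, we have $IW_I=0$.

\subsection{Links with the same support}

\begin{lem}\label{lem:link}
Suppose that $\sqrt J=I$, that $\omega_J$ is cyclic, and that $\omega_I$ is not cyclic. Then $W_I\subseteq IW_J$.
\end{lem}

\begin{proof}
We first show that $J_I\ne I_I$. Otherwise the support of $I/J$ has codimension greater than $c$, so $\Ext^j_R(I/J,R)=0$ for $j\le c$. The natural map $\omega_I\to\omega_J$ is then an isomorphism, contrary to the hypotheses.

Let $\xi$ generate $\omega_J$, and let $a\xi$ be the image of an element of $\omega_I$. Then $Ia\xi=0$. The module $(\omega_J)_I$ is the Matlis dual of the Artinian ring $R_I/J_I$, so its annihilator is $J_I$. Hence $aI_I\subseteq J_I$. As $J_I\neq I_I$, the element $a$ is not a unit in $R_I$. Thus $a\in I$, and the assertion follows on applying $\rho_J$.
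\end{proof}

When $J$ is Gorenstein, the image of $\omega_I$ in $\omega_J\cong R/J$ is $(J:I)/J$, as in \cite{PS}. The lemma then expresses the inclusion $J:I\subseteq I$.

\section{An obstruction from cup products}

The aim of this section is the following criterion.

\begin{thm}\label{thm:criterion}
Suppose that $I$ is Cohen--Macaulay but not Gorenstein, and that the natural map
\[
\Ext^{2c-1}_R(R/I^2,R)\longrightarrow H^{2c-1}_I(R)
\]
is nonzero. Then no ideal $J$ with $\sqrt J=I$ has $\omega_J$ cyclic.
\end{thm}

The Cohen--Macaulay hypothesis enters through the next lemma. We write $W_I^m$ for the $R$-span of the cup products of $m$ elements of $W_I$.

\begin{lem}\label{lem:products}
If $I$ is Cohen--Macaulay, then for every $m\ge1$ the image of
\[
\rho_{I^m}\colon\Ext_R^{m(c-1)}(I^m,R)\longrightarrow H^{m(c-1)}(U,\cO_U)
\]
is contained in $W_I^m$.
\end{lem}

\begin{proof}
The module $I$ has a finite free resolution $F$ of length $c-1$. Put $A=F^{\otimes m}$. Multiplication gives maps $A\to I^m\to R$, and both are quasi-isomorphisms over $U$. Therefore $\rho_{I^m}$ factors through $\rho_A$.

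The complex $A$ has length $m(c-1)$ and last term $F_{c-1}^{\otimes m}$. So $\Ext^{m(c-1)}_R(A,R)$ is generated by the classes of $\alpha_1\otimes\cdots\otimes\alpha_m$ with $\alpha_i\in\Hom_R(F_{c-1},R)$. Over $U$, each $\alpha_i$ becomes a morphism $\cO_U\to\cO_U[c-1]$ in the derived category, namely the element $\rho_I(\alpha_i)$ of $W_I$. The tensor product of such morphisms is their cup product, up to sign. Hence
\[
\rho_A(\alpha_1\otimes\cdots\otimes\alpha_m)=\pm\rho_I(\alpha_1)\cup\cdots\cup\rho_I(\alpha_m)\in W_I^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:products} and \eqref{eq:limit}, the hypothesis gives $W_I^2\ne0$. Since $R/I$ is Cohen--Macaulay and not Gorenstein, $\omega_I$ is not cyclic. If $\omega_J$ were cyclic, Lemma~\ref{lem:link} and the $R$-bilinearity of the cup product would give
\[
W_I^2\subseteq (IW_J)\cdot W_I=W_J\cdot(IW_I)=0.\qedhere
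\]
\end{proof}

\section{Line bundles on infinitesimal neighborhoods}

Let $k$ be an algebraically closed field of characteristic zero, and let $S=k[x_0,\dots,x_N]$ with homogeneous maximal ideal $\m$. For a line bundle $M$ on a smooth variety $X$, the class $c_1(M)\in H^1(X,\Omega^1_X)$ is obtained by applying $d\log$ to transition functions.

\begin{prop}\label{prop:nonzero}
Let $X\subset\PP^N$ be a smooth arithmetically Cohen--Macaulay variety of dimension at least two, with ideal $I\subset S$. Suppose that $X$ has a line bundle $M$ with $c_1(M)\notin k\cdot c_1(\cO_X(1))$. Then the natural map
\[
\Ext^{N-2}_S(S/I^2,S)\longrightarrow H^{N-2}_I(S)
\]
is nonzero, and it remains nonzero after localization at $\m$.
\end{prop}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $X$, and let $X_t$ be the subscheme defined by $\mathcal I^t$. The hypotheses give $H^1(\cO_X)=H^1(\cO_X(-1))=0$. The proof has three steps.

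\smallskip\noindent\textbf{1. A compatible system of classes.}
Choose an affine open cover of $X$ that trivializes $M$, with transition functions $g_{ij}$. For $t\ge2$, lift them to units $\tilde g_{ij}$ on $X_t$, with $\tilde g_{ji}=\tilde g_{ij}^{-1}$. The product $\tilde g_{ij}\tilde g_{jl}\tilde g_{li}$ lies in $1+\mathcal I/\mathcal I^t$. In characteristic zero the logarithm identifies this multiplicative sheaf with the additive sheaf $\mathcal I/\mathcal I^t$. Thus
\[
e_{ijl}=\log(\tilde g_{ij}\tilde g_{jl}\tilde g_{li})
\]
is a \v Cech cocycle. Its class $e_t\in H^2(\mathcal I/\mathcal I^t)$ does not depend on the lifts. Let $o_t$ be the image of $e_t$ in $H^2(\cO_{X_t})$. Then $o_t$ restricts to $o_2$ for every $t\ge2$.

\smallskip\noindent\textbf{2. The class $o_2$ is nonzero.}
Take $t=2$ and consider the conormal sequence
\[
0\longrightarrow\mathcal I/\mathcal I^2\xrightarrow{\ d\ }\Omega^1_{\PP^N}|_X\longrightarrow\Omega^1_X\longrightarrow0.
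\]
In the middle term we have
$de_{ijl}=d\log\tilde g_{ij}+d\log\tilde g_{jl}+d\log\tilde g_{li}$.
So $e_2$ is the image of $c_1(M)$ under the connecting homomorphism. By the Euler sequence and the vanishing of $H^1(\cO_X(-1))$, the space $H^1(\Omega^1_{\PP^N}|_X)$ is spanned by the hyperplane class. The kernel of the connecting homomorphism is therefore $k\cdot c_1(\cO_X(1))$, and $e_2\ne0$. Since $H^1(\cO_X)=0$, the map $H^2(\mathcal I/\mathcal I^2)\to H^2(\cO_{X_2})$ is injective. Hence $o_2\ne0$.

\smallskip\noindent\textbf{3. Duality.}
Graded local duality gives isomorphisms, compatible as $t$ varies,
\[
\Ext^{N-2}_S(S/I^t,S)_{-N-1}\cong\bigl(H^3_\m(S/I^t)_0\bigr)^*=H^2(\cO_{X_t})^*.
\]
Choose a linear form $\lambda$ on $H^2(\cO_{X_2})$ with $\lambda(o_2)\ne0$. Its image in $H^2(\cO_{X_t})^*$ does not vanish on $o_t$. So $\lambda$ has nonzero image in the direct limit $H_I^{N-2}(S)$. This image is homogeneous, so its annihilator is contained in $\m$, and it survives localization at $\m$.
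\end{proof}

\section{Cohen--Macaulay ideals that are not set-theoretically Gorenstein}

The cohomological degrees in Theorem~\ref{thm:criterion} and Proposition~\ref{prop:nonzero} agree when $N=2c+1$. Together the two results give the following.

\begin{cor}\label{cor:combine}
Let $X\subset\PP^{2c+1}$ be as in Proposition~\ref{prop:nonzero}, of codimension $c\ge2$, and suppose that $X$ is not arithmetically Gorenstein. Then no ideal $J\subset S_\m$ with radical $IS_\m$ has $\omega_J$ cyclic.\qed
\end{cor}

\subsection{Maximal minors}

\begin{thm}\label{thm:det}
Let $k$ be a field of characteristic zero and let $m,c\ge2$. Let $T$ be an $m\times(m+c-1)$ matrix of variables, $R=k[T]_{(T)}$, and $I=I_m(T)R$. If $\sqrt J=I$, then $\Ext^c_R(R/J,R)$ is not cyclic. In particular, the Cohen--Macaulay prime ideal $I$ of height $c$ is not set-theoretically Gorenstein.
\end{thm}

\begin{proof}
The standard facts on determinantal ideals used here are in \cite{BV}.

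First let $m=2$. Extension of the ground field is flat and preserves the primality of $I$, so we may assume that $k$ is algebraically closed. The ideal $I_2(T)$ defines the Segre variety $X=\PP^1\times\PP^c\subset\PP^{2c+1}$, which is smooth and arithmetically Cohen--Macaulay of codimension $c$. Its canonical bundle $\cO(-2,-c-1)$ is not a power of $\cO(1,1)$, so $X$ is not arithmetically Gorenstein. By the K\"unneth formula, $c_1(\cO(1,0))$ and $c_1(\cO(0,1))$ form a basis of $H^1(\Omega^1_X)$. Corollary~\ref{cor:combine} applies with $M=\cO(1,0)$.

Now let $m>2$, and localize at the prime $\mathfrak p=I_{m-1}(T)R$. The upper left minor of $T$ of size $m-2$ becomes a unit. Let $T'$ be the Schur complement of that block, a matrix of size $2\times(c+1)$. Let $K$ be the field generated over $k$ by the entries in the first $m-2$ rows and the first $m-2$ columns of $T$. The entries of $T'$ are algebraically independent over $K$, and
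\[
R_{\mathfrak p}=K[T']_{(T')},\qquad I_{\mathfrak p}=I_2(T')R_{\mathfrak p}.
\]
By the case $m=2$, the module $(\omega_J)_{\mathfrak p}$ is not cyclic. Hence $\omega_J$ is not cyclic.
\end{proof}

In even height, longer products give a bound that grows with $m$. We use the following result, with $T$ and $k$ as above.

\begin{thm}[{\cite[Section~4]{RWW}}]\label{thm:rww}
Let $S=k[T]$, $I=I_m(T)$, and $j=m(c-1)+1$. Then $\Ext^j_S(S/I^m,S)$ is nonzero, and its natural map to $H^j_I(S)$ is injective.
\end{thm}

\begin{prop}\label{prop:type}
In the situation of Theorem~\ref{thm:det}, suppose that $c$ is even. Then $\mu(\omega_J)\ge m$ for every ideal $J$ with $\sqrt J=I$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:rww} and Lemma~\ref{lem:products} give $W_I^m\ne0$, and hence $W_J^m\neq0$. The elements of $W_J$ have odd degree $c-1$, and $2$ is invertible, so their products are alternating. Thus $W_J^m$ is a quotient of $\bigwedge^m\omega_J$. This exterior power would vanish if $\mu(\omega_J)<m$.
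\end{proof}

For $c=2$ the ideal $I$ itself has type $m$, so the bound is attained.

\subsection{Varieties of small codimension}

We recall Larsen's theorem \cite{Lar}: for a smooth $n$-dimensional subvariety $X\subset\PP^N_{\mathbb C}$, the pair $(\PP^N,X)$ is $(2n-N+1)$-connected.

\begin{thm}\label{thm:proj}
Let $X\subset\PP^N_{\mathbb C}$ be a smooth arithmetically Cohen--Macaulay variety of dimension $n$, with $N<2n$. The ideal of $X$, localized at the homogeneous maximal ideal, is set-theoretically Gorenstein if and only if $X$ is arithmetically Gorenstein.
\end{thm}

\begin{proof}
One direction is clear. Suppose that $X$ is not arithmetically Gorenstein. Then $c=N-n\ge2$ and $n\ge3$. Since $X$ is arithmetically Cohen--Macaulay, $\omega_X$ is not a power of $\cO_X(1)$. Moreover $H^1(\cO_X)=0$, so $\Pic X$ embeds in $H^2(X,\mathbb Z)$. Writing $h$ for the hyperplane class, we see that $\omega_X$ has nonzero image in
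\[
H^2(X,\mathbb Z)/\mathbb Zh\cong H^3(\PP^N,X;\mathbb Z).
\]
By Larsen's theorem and the universal coefficient theorem, this group is torsion-free, and it is zero if $N\le2n-2$. Hence $N=2n-1=2c+1$, and the class of $\omega_X$ is not a rational multiple of $h$. By the Hodge decomposition, $c_1(\omega_X)$ is not a complex multiple of $h$ in $H^1(\Omega_X^1)$. Corollary~\ref{cor:combine}, applied with $M=\omega_X$, completes the proof.
\end{proof}

\begin{ex}
For $m,c\ge2$, the maximal minors of a general $m\times(m+c-1)$ matrix of linear forms define a smooth variety of dimension $c+1$ in $\PP^{2c+1}_{\mathbb C}$. It is arithmetically Cohen--Macaulay and not arithmetically Gorenstein. By Theorem~\ref{thm:proj}, it supports no arithmetically Gorenstein subscheme of $\PP^{2c+1}$, of any multiplicity.
\end{ex}

\section{Gorenstein structures on local complete intersections}

Ferrand's doubling needs a surjection from the conormal bundle onto a line bundle. A general map of this kind fails to be surjective in codimension $c$. To avoid this restriction on the dimension, we double a high infinitesimal neighborhood of $Z$ instead of $Z$. Transversally, the resulting scheme is a compressed Gorenstein algebra of odd socle degree, in the sense of Iarrobino \cite{Iar}.

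\begin{thm}\label{thm:lci}
Let $P$ be a smooth quasi-projective variety over an infinite field, $L$ an ample line bundle on $P$, and $Z\subset P$ a closed local complete intersection of pure codimension $c\ge3$. For every $t\gg0$ there is a Gorenstein closed subscheme $Y\subset P$ with the same support as $Z$ and with
$\omega_Y\cong(\omega_P\otimes L^{-t})|_Y$.
\end{thm}

Let $V$ be a vector space of dimension $c$ over an algebraically closed field. We call a linear form $\varphi$ on $\Sym^{2r+1}V$ \emph{degenerate} if it vanishes on $g\cdot\Sym^{r+1}V$ for some nonzero $g\in\Sym^rV$.

\begin{lem}\label{lem:forms}
\begin{itemize}
\item[$(a)$] If $c\ge3$, the degenerate forms have codimension at least $r+3$.
\item[$(b)$] If $\varphi$ is nondegenerate, the induced map $\Sym^iV\to(\Sym^{2r+1-i}V)^*$ is injective for $i\le r$ and surjective for $i=r+1$.
\end{itemize}
\end{lem}

\begin{proof}
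$(a)$ Put $n_i=\dim\Sym^iV$. A fixed $g\neq0$ imposes $n_{r+1}$ independent linear conditions on $\varphi$, and $g$ varies in a projective space of dimension $n_r-1$. So the codimension is at least
\[
n_{r+1}-n_r+1=\binom{r+c-1}{c-2}+1\ge r+3.
\]

$(b)$ For $i=r$ the assertion is the definition, and the case $i=r+1$ is its transpose. If $i<r$, a nonzero element of the kernel, multiplied by a nonzero form of degree $r-i$, would give a nonzero element of the kernel in degree $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lci}]
We may assume that $Z$ is nonempty. Let $\mathcal I$ be its ideal sheaf and $\mathcal C=\mathcal I/\mathcal I^2$ its conormal bundle. Let $\mathcal H=\mathcal H^c_Z(\cO_P)$ be the local cohomology sheaf, and let $\mathcal D_j\subset\mathcal H$ be the annihilator of $\mathcal I^{j+1}$.

\smallskip\noindent\textbf{1. Symbols.}
On coherent sheaves supported on $Z$ we have
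\[
\mathcal Hom(-,\mathcal H)=\mathcal Ext^c(-,\cO_P),
\]
and this functor is exact on Cohen--Macaulay sheaves of codimension $c$. The sheaves $\mathcal I^j/\mathcal I^{j+1}=\Sym^j\mathcal C$, and hence the sheaves $\cO_P/\mathcal I^{j+1}$, are of this kind. We obtain exact sequences
\[
0\longrightarrow\mathcal D_{j-1}\longrightarrow\mathcal D_j\xrightarrow{\ \sigma_j\ }\mathcal Hom(\Sym^j\mathcal C,\mathcal D_0)\longrightarrow0,
\qquad\sigma_j(\eta)(\bar g)=g\eta,
\]
where $\mathcal D_0=\det\mathcal C^*$ is invertible on $Z$. For $g\in\mathcal I^i$ and $\eta\in\mathcal D_j$, the symbol $\sigma_{j-i}(g\eta)$ is the contraction of $\sigma_j(\eta)$ with $\bar g\in\Sym^i\mathcal C$.

If $f_1,\dots,f_c$ generate $\mathcal I$ locally, the fractions $1/(f_1^{a_1+1}\cdots f_c^{a_c+1})$ with $\sum a_i=j$ map under $\sigma_j$ to a basis. So $\mathcal D_j$ is generated by the fractions with $\sum a_i\le j$. It follows that $\mathcal D_{j-1}=\mathcal I\mathcal D_j$.

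\smallskip\noindent\textbf{2. Choice of a section.}
Put $r=\dim Z$. For $t\gg0$, the sheaf $\mathcal D_{2r+1}\otimes L^t$ is generated by a finite-dimensional space $\Gamma$ of global sections. At each geometric point of $Z$, the symbol maps $\Gamma$, after extension of scalars, onto the space of linear forms on the fiber of $\Sym^{2r+1}\mathcal C$. By Lemma~\ref{lem:forms}$(a)$, the sections whose symbol is degenerate at that point have codimension greater than $\dim Z$. The ground field is infinite, so we can choose $\xi\in\Gamma$ whose symbol is nondegenerate everywhere.

Let $Y$ be the subscheme defined by $\Ann(\xi)$. Its support is that of $Z$. Sending $1$ to $\xi$ gives an injection
\begin{equation}\label{eq:xi}
\cO_Y\longrightarrow\mathcal Hom(\cO_Y,\mathcal H)\otimes L^t=\omega_Y\otimes\omega_P^{-1}\otimes L^t.
\end{equation}
It remains to prove that $Y$ is Cohen--Macaulay and that \eqref{eq:xi} is surjective. We work at a point of $Z$, trivialize $L$, and write $R,I,H,D_j$ for the stalks of $\cO_P,\mathcal I,\mathcal H,\mathcal D_j$. Put $J=\Ann_R(\xi)$.

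\smallskip\noindent\textbf{3. The scheme $Y$ is Cohen--Macaulay.}
By the surjectivity in Lemma~\ref{lem:forms}$(b)$, the submodule $I^{r+1}\xi$ of $D_r$ maps onto $D_r/D_{r-1}=D_r/ID_r$. Nakayama's lemma gives
\begin{equation}\label{eq:onto}
I^{r+1}\xi=D_r.
\end{equation}
For $i\le r$, contraction with the symbol of $\xi$ is a split injection on $I^i/I^{i+1}$, by the injectivity in Lemma~\ref{lem:forms}$(b)$. Hence $g\xi\ne0$ for every $g\in I^i\setminus I^{i+1}$. Thus $J\subseteq I^{r+1}$, and multiplication by $\xi$ identifies $I^{r+1}/J$ with $D_r$. We get an exact sequence
\begin{equation}\label{eq:double}
0\longrightarrow D_r\longrightarrow R/J\longrightarrow R/I^{r+1}\longrightarrow0.
\end{equation}
The ring $R/I^{r+1}$ is Cohen--Macaulay with canonical module $D_r$. Therefore $R/J$ is Cohen--Macaulay.

\smallskip\noindent\textbf{4. The section $\xi$ generates $\omega_J$.}
Applying $\Hom_R(-,H)$ to \eqref{eq:double}, we obtain
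\[
0\longrightarrow D_r\longrightarrow\omega_J\longrightarrow\Hom_R(D_r,H)\longrightarrow0.
\]
The last term equals $\Hom_R(D_r,D_r)\cong R/I^{r+1}$, and is generated by the inclusion $D_r\subset H$. By the construction of \eqref{eq:double}, this inclusion is the image of $\xi\in\omega_J$. Hence $\omega_J=R\xi+D_r$, which equals $R\xi$ by \eqref{eq:onto}. So \eqref{eq:xi} is an isomorphism and $Y$ is Gorenstein.
\end{proof}

On affine space we may take $L=\cO_P$, which gives the following.

\begin{cor}
Let $I$ be a locally complete intersection ideal of pure height $c\ge3$ in a polynomial ring $S$ over an infinite field. There is a Gorenstein ideal $J\subset S$ with $\sqrt J=\sqrt I$ and $\Ext^c_S(S/J,S)\cong S/J$.\qed
\end{cor}

\begin{remark}
For $c\ge3$, the Segre variety $\PP^1\times\PP^c\subset\PP^{2c+1}_{\mathbb C}$ supports subcanonical Gorenstein schemes by Theorem~\ref{thm:lci}. By Theorem~\ref{thm:det}, none of them is arithmetically Cohen--Macaulay.
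\end{remark}

\section{Further questions}

In positive characteristic, Peskine and Szpiro \cite{PS73} proved that $H^j_I(R)=0$ for $j\ne c$ when $I$ is Cohen--Macaulay of height $c$. So the products used in Section~3 vanish.

\begin{question}
Does Question~\ref{q:main} have a positive answer for regular local rings of positive characteristic?
\end{question}

Our smallest example of height $c$ has dimension $c+2$.

\begin{question}
Is every Cohen--Macaulay ideal $I$ of height $c\ge3$ in a regular local ring $R$ with $\dim R/I\le c+1$ set-theoretically Gorenstein?
\end{question}

\begin{question}
Does the bound $\mu(\omega_J)\ge m$ of Proposition~\ref{prop:type} hold in odd height?
\end{question}

\end{document}
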